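\documentclass[aps,prd,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

\title{A sharp quantum holographic principle from decoherence at a finite rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bose and Mazumdar showed that a quantum system has the same entropy as its
boundary if the boundary is fully decohered and its pointer observable is
conserved. We remove both conditions for environments without memory. Let each
of $N$ boundary sites of dimension $d$ decohere at a rate $\gamma$, and let the
part of the Hamiltonian that moves its pointer have norm at most $g\ll\gamma$.
We prove that, to leading order, the entropy missing from the boundary grows at
a rate of at most $(2Ng^2/\gamma)\ln(d\gamma^2/g^2)$, whatever the size and the
dynamics of the bulk. This rate is optimal, including the factor $2$. We also
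obtain the corresponding law for R\'enyi entropies and a bound on the effective
dimension of the bulk.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{INTRODUCTION}

The holographic principle of 't Hooft and Susskind \cite{thooft} holds that the
information in a region is carried by its surface. It grew out of black hole
thermodynamics \cite{bekenstein}, and its best known realisation is the
AdS/CFT correspondence \cite{maldacena}. Bose and Mazumdar \cite{bm} gave a
version that needs no geometry. They took the boundary of a system to be the
part which is coupled to the environment, and observed that an initially pure
system has the same entropy as its boundary once the latter has decohered in a
pointer basis \cite{zurek}. The equality persists if the Hamiltonian of the
system conserves the pointer observable.

However, decoherence takes time, and almost no Hamiltonian conserves a given
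observable exactly. Each time the pointer moves, the bulk can keep a record of
the event, and a large bulk has room for any number of such records. How long
does the principle then survive, and is there an answer that does not depend on
the bulk?

Two lines of work bear on this question. The first is the small incremental
entangling theorem, conjectured by Kitaev and Bravyi \cite{bravyi} and proved by
Van Acoleyen, Mari\"en and Verstraete \cite{vamv}. In the sharpened form due to
Stottmeister \cite{stott}, an interaction of norm $g$ with a $d$ level system
changes the entanglement entropy at a rate of at most $g(2\ln d+1)$, for
ancillas of any size. There are versions for open systems \cite{versh} and for
R\'enyi entropies of order $\alpha\ge1/2$ \cite{kim}. These bounds are linear in
$g$ and gain nothing from decoherence, so they can protect the principle only
for times of order $1/g$. The second line is the quantum Zeno effect
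\cite{misra}. There are rigorous estimates for strong dissipation
\cite{zanardi,burgarth}, including dissipation at a boundary \cite{chl}. But
these are estimates in norm, whose constants involve the whole Hamiltonian, and
passing from them to entropies by continuity costs the logarithm of the
dimension of the bulk. A Zeno suppression of entropy is known in particular
models \cite{alba,chaudhari}. Notably, Alba \cite{alba} found a factor
$(\ln\gamma)/\gamma$ for free fermions with an impurity of loss rate $\gamma$.

We will first state a holographic principle that holds for every Hamiltonian of
a given boundary strength $g$. Its error grows at second order in $g$, and it is
independent of the bulk. We will prove it by reducing the boundary to a single
site, and showing that entropy can pass through that site only to the extent
that coherence is left on it. Next we will bound the R\'enyi entropies and the
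number of bulk states that are compatible with a reading of the boundary.
Finally we will construct a bulk that saturates the principle, which fixes its
lifetime at $\gamma/[2g^2\ln(d\gamma^2/g^2)]$ in the worst case.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{THE SHARP QUANTUM HOLOGRAPHIC PRINCIPLE}

Consider a finite dimensional system with a bulk $\rm A$ and a boundary $\rm B$.
As in Ref.~\cite{bm}, only $\rm B$ is coupled to the environment. Let $\rm B$
consist of sites ${\rm B}_1,\dots,{\rm B}_N$, each with a pointer basis
$|x\rangle$, $x=0,\dots,d-1$, where $d\ge2$. The single pointer of
Ref.~\cite{bm} is the case $N=1$. We write $P_jO=\sum_x\Pi_xO\Pi_x$, where
$\Pi_x=|x\rangle\langle x|$ acts on ${\rm B}_j$. The operator norm is
$\|\cdot\|$, the Schatten norms are $\|\cdot\|_q$, and $S$ is the von Neumann
entropy. The state $\rho=\rho_{\rm AB}$ obeys
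\begin{equation}
\label{master}
\dot\rho=-i[H(t),\rho]+\sum_{j=1}^N D_j\rho\,,\qquad
D\,|x\rangle\langle y|=-\Gamma_{xy}|x\rangle\langle y|\,,
\end{equation}
where $D_j$ is $D$ acting on ${\rm B}_j$. Here $\Gamma_{xx}=0$,
${\rm Re}\,\Gamma_{xy}>0$ for $x\ne y$, and $e^{sD}$ is completely positive for
$s\ge0$. For example, the coupling $\hat X_{\rm B}\hat Y_{\rm E}$ of
Ref.~\cite{bm} gives $\Gamma_{xy}\propto(X_x-X_y)^2$ when $\hat Y_{\rm E}$ is a
white noise.

To define the decoherence rate $\gamma$, let $\eta(s)$ be the smallest number
such that $\|e^{sD_j}Q\|_1\le\eta(s)\|Q\|_1$ for all $Q$ with $P_jQ=0$, where
$Q$ acts on ${\rm B}_j$ and an arbitrary ancilla. The function $\eta$ is
nonincreasing and is bounded by $\sum_{x\ne y}|e^{-s\Gamma_{xy}}|$. We put
\begin{equation}
\frac1\gamma=\int_0^\infty\eta(s)\,ds\,.
\end{equation}
We call the decoherence uniform if $\Gamma_{xy}=\gamma$ for all $x\neq y$, in
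which case $\eta(s)=e^{-\gamma s}$.

The Hamiltonian is piecewise continuous in time. Our only other assumption about
it is that, for some $g>0$,
\begin{equation}
\label{g}
\|H(t)-P_jH(t)\|\le g<\gamma/2\qquad\hbox{for all $j$ and $t$}\,.
\end{equation}
No locality is required, either in the bulk or along the boundary, and terms
that conserve all the pointers may be arbitrarily strong. As in Ref.~\cite{bm},
the initial state is either a pure state $|\psi\rangle\langle\psi|$ or its
decohered version $P_1\cdots P_N|\psi\rangle\langle\psi|$. We set $b=1$ in the
first case and $b=0$ in the second.

Suppose that all the pointers are read at time $t$. The result
${\bf x}=(x_1,\dots,x_N)$ has a probability $p_{\bf x}$ and leaves the bulk in a
state $\rho_{\rm A}^{\bf x}$. The information that the boundary fails to supply
is
\begin{equation}
\Delta=\sum_{\bf x}p_{\bf x}\,S(\rho_{\rm A}^{\bf x})\,.
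\end{equation}
Let $L=\ln(d\gamma^2/g^2)$, and let $h$ be the binary entropy. Our form of the
holographic principle is the following: {\it for every bulk, every Hamiltonian
obeying Eq.~(\ref{g}) and every $t\ge0$,}
\begin{eqnarray}
\label{main}
S(\rho_{\rm AB})-S(\rho_{\rm B})&\le&\Delta\ \le\
N\,\frac{2g\,(L+2)}{\gamma-2g}\,(b+gt)\,,\\
\label{reverse}
S(\rho_{\rm B})-S(\rho_{\rm AB})&\le&
N\Big[2r\ln d+(1+r)\,h\Big(\frac r{1+r}\Big)\Big]\,,\qquad
r=\min\Big\{1,\ b\,\eta(t)+\frac{2g}\gamma\Big\}\,.
\end{eqnarray}
If $H$ conserves the pointers we may let $g\to0$, and for $b=0$ we recover the
equality $S(\rho_{\rm AB})=S(\rho_{\rm B})$ of Ref.~\cite{bm}. The first
inequality in Eq.~(\ref{main}) says only that measuring $\rm B$ cannot lower the
entropy of $\rm A$ conditional on $\rm B$, which is a standard consequence of
strong subadditivity \cite{lieb}. We prove the second in three steps.

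The first step is a reduction to one site. To keep all dimensions finite we use
a repeated interaction model of the environment \cite{attal}. Divide $[0,t]$
into intervals of length $\delta$. In each interval let the system evolve with
$H$ alone, and at its end apply $e^{\delta D}$ to every site. We call the latter
operation a kick. By the Trotter formula the final state tends to the solution
of Eq.~(\ref{master}) as $\delta\to0$. The quantities to be bounded are
continuous in that state, so we may work with this model and take the limit at
the end.

By complete positivity, $e^{-\delta\Gamma_{xy}}=\langle e_y|e_x\rangle$ for some
unit vectors $|e_x\rangle$. A kick is therefore produced by a unitary,
controlled by the pointer, which puts a fresh probe into the state
$|e_x\rangle$. Let ${\rm E}_j$ consist of all the probes of site $j$. If $b=0$,
let ${\rm E}_j$ also contain a register into which $x_j$ is copied at time zero.
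In both cases the system and ${\rm E}={\rm E}_1\cdots{\rm E}_N$ are jointly in a
pure state $\Psi$. Given $\bf x$, the state of $\rm AE$ is still pure, so
$\rm A$ and $\rm E$ have equal entropies. Subadditivity and then concavity of
the entropy give
\begin{equation}
\label{sum}
\Delta=\sum_{\bf x}p_{\bf x}S(\rho_{\rm E}^{\bf x})
\le\sum_j\sum_{\bf x}p_{\bf x}S(\rho_{{\rm E}_j}^{\bf x})
\le\sum_j\Delta_j\,,\qquad
\Delta_j=\sum_{x_j}p_{x_j}S(\rho_{{\rm E}_j}^{x_j})\,,
\end{equation}
where $\rho_{{\rm E}_j}^{x_j}$ is conditioned on the reading of site $j$ alone.

Now fix $j$, and write $P=P_j$, $x=x_j$ and $V=H-PH$, so that $PV=0$ and
$\|V\|\le g$. Let $\rm C$ be everything except ${\rm B}_j$ and ${\rm E}_j$. Thus
the other sites and their environments are counted as bulk. Let $\omega$ be the
state of ${\rm CB}_j$, and put
\begin{equation}
\sigma=P\omega=\sum_xp_x\,\tau_x\otimes\Pi_x\,,\qquad
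\tau=\sum_x\tau_x\otimes\Pi_x\,,\qquad
Q=\omega-\sigma\,,\qquad\epsilon=\|Q\|_1\,,
\end{equation}
where the $\tau_x$ are normalised states of $\rm C$. Given $x$, the state of
${\rm CE}_j$ is pure, so
\begin{equation}
\label{deltaj}
\Delta_j=\sum_xp_xS(\tau_x)=-\Tr\sigma\ln\tau\,.
\end{equation}
Initially $\Delta_j=0$. A kick on site $j$ leaves $\sigma$ unchanged, and a kick
on any other site is a unitary on $\rm C$. Hence $\Delta_j$ changes only between
kicks.

The second step ties this change to the coherence $\epsilon$. We claim that
{\it if $\omega$ is positive definite and $\dot\omega=-i[H,\omega]$, then for
every $\Omega>0$ the quantity in Eq.~(\ref{deltaj}) obeys}
\begin{equation}
\label{flux}
|\dot\Delta_j|\le g\,\Omega\,\epsilon+\frac{2g\sqrt d}{\sinh(\Omega/2)}\,.
\end{equation}
We will use only the integral of Eq.~(\ref{flux}) over the interval between two
kicks. That extends to all $\omega$, by mixing in a small multiple of the
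identity and using continuity.

Since $\Delta_j=S(\sigma)+\sum_xp_x\ln p_x$, we have
$\dot\Delta_j=-\Tr\dot\omega\ln\tau=i\Tr(H[\omega,\ln\tau])$. The part $PH$ does
not contribute, because $P[\omega,\ln\tau]=[\sigma,\ln\tau]=0$. Therefore
\begin{equation}
\dot\Delta_j=-f'(0)\,,\qquad
f(z)=\Tr\big(V\tau^{iz}\omega\,\tau^{-iz}\big)\,.
\end{equation}
The function $f$ is entire, and it is bounded in the strip
$|{\rm Im}\,z|\le1/2$. As $\sigma$ commutes with $\tau$ and $\Tr V\sigma=0$, we
may replace $\omega$ by $Q$ in $f$. This gives
\begin{equation}
\label{real}
|f(z)|\le g\,\epsilon\qquad\hbox{for real $z$}\,.
\end{equation}
To estimate $f$ on the edges of the strip, we use
$\tau^{-1}=\sum_xp_x\Pi_x\sigma^{-1}\Pi_x$ and $\|OO^\dagger\|=\|O^\dagger O\|$
to find
\begin{equation}
\|\omega^{1/2}\tau^{-1/2}\|^2
\le\sum_xp_x\|\omega^{1/2}\Pi_x\sigma^{-1}\Pi_x\omega^{1/2}\|
=\sum_xp_x\|\sigma^{-1/2}\Pi_x\omega\Pi_x\sigma^{-1/2}\|=1\,.
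\end{equation}
By H\"older's inequality,
$\|\tau^{1/2}\omega\tau^{-1/2}\|_1\le\|\tau^{1/2}\|_2\|\omega^{1/2}\|_2=\sqrt d$,
and the adjoint operator has the same norm. Hence
\begin{equation}
\label{edge}
|f(z)|\le g\sqrt d\qquad\hbox{for }{\rm Im}\,z=\pm1/2\,.
\end{equation}
Neither Eq.~(\ref{real}) nor Eq.~(\ref{edge}) involves the dimension of $\rm C$.

We combine them by adapting to a strip the classical proof of Bernstein's
inequality for functions of exponential type \cite{boas}. Integrate
$f(z)/(z^2\cos\Omega z)$ around the rectangle $|{\rm Re}\,z|\le k\pi/\Omega$,
$|{\rm Im}\,z|\le1/2$, and let the integer $k$ tend to infinity. On the vertical
sides $|\cos\Omega z|\ge1$, so their contribution vanishes. On the horizontal
sides $|\cos\Omega z|\ge\sinh(\Omega/2)$. The residue at the origin is $f'(0)$.
The other poles are at the real points $z_l=(l+\frac12)\pi/\Omega$, with
residues of modulus $|f(z_l)|/(\Omega z_l^2)$. Thus
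\begin{equation}
|f'(0)|\le\frac{g\epsilon\,\Omega}{\pi^2}
\sum_{l=-\infty}^{\infty}\frac1{(l+\frac12)^2}
+\frac{g\sqrt d}{\pi\sinh(\Omega/2)}
\int_{-\infty}^\infty\frac{ds}{s^2+\frac14}\,.
\end{equation}
The sum is $\pi^2$ and the integral is $2\pi$, which proves Eq.~(\ref{flux}).

The third step shows that decoherence keeps $\epsilon$ small. This is a Duhamel
estimate of the kind familiar from the Zeno limit \cite{chl}, arranged so that
$\|PH\|$ does not appear. Between kicks,
\begin{equation}
\label{Q}
\dot Q=-i[PH,Q]-i(1-P)[V,\omega]\,.
\end{equation}
Since $P[V,\sigma]=[PV,\sigma]=0$, we have
$(1-P)[V,\omega]=[V,\omega]-P[V,Q]$. The source term therefore has trace norm at
most $2g(1+\epsilon)$. Without it, $Q$ would evolve only by kicks on site $j$
and by unitaries that commute with all the $\Pi_x$. These two kinds of operation
commute with each other, and an interval of length $s$ contains at least
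$s/\delta-1$ kicks. So such an interval multiplies the trace norm by at most
$\eta(\max\{s-\delta,0\})$, a function whose integral is $1/\gamma+\delta$. This
shift of $\eta$ and $1/\gamma$ disappears as $\delta\to0$, and we suppress it in
the notation. As $\epsilon(0)\le2b$, Duhamel's formula gives
\begin{equation}
\label{duh}
\epsilon(s)\le2b\,\eta(s)+2g\int_0^s\eta(s-u)\,[1+\epsilon(u)]\,du\,.
\end{equation}
For $I=\int_0^t\epsilon(s)\,ds$ this implies $\gamma I\le2b+2gt+2gI$, that is,
$I\le2(b+gt)/(\gamma-2g)$. We now integrate Eq.~(\ref{flux}), choosing
$\sinh(\Omega/2)=\sqrt d\,(\gamma-2g)/(2g)$. The result is
\begin{equation}
\Delta_j\le\frac{2g}{\gamma-2g}\,\big[\Omega\,(b+gt)+2gt\big]\,.
\end{equation}
Moreover $e^{\Omega/2}\le1+2\sinh(\Omega/2)\le\sqrt d\,\gamma/g$, so
$\Omega\le L$. Together with Eq.~(\ref{sum}), this proves Eq.~(\ref{main}).

For Eq.~(\ref{reverse}), note that the source in Eq.~(\ref{Q}) also has trace
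norm at most $4g$. Hence $\epsilon(t)\le2r$, and tracing out the probes gives
$\|\rho-P_j\rho\|_1\le2r$. Put $\rho_j=P_1\cdots P_j\rho$ and $\rho_0=\rho$, so
that $\|\rho_j-\rho_{j-1}\|_1\le2r$. Since
$S(\rho_{\rm B})\le-\sum_{\bf x}p_{\bf x}\ln p_{\bf x}\le S(\rho_N)$,
\begin{equation}
S(\rho_{\rm B})-S(\rho_{\rm AB})\le\sum_{j=1}^N\,[S(\rho_j)-S(\rho_{j-1})]\,.
\end{equation}
Copy pointer $j$ into a $d$ level register by the isometry
$|x\rangle\to|x\rangle|x\rangle$. The entropy of this register conditional on
$\rm AB$ is $S(\rho_{j-1})-S(\rho_j)$ if we start from $\rho_{j-1}$, and zero if
we start from $\rho_j$. The Alicki--Fannes--Winter inequality \cite{winter}
states that the conditional entropy of a $d$ level system differs by at most
$2r\ln d+(1+r)h(r/(1+r))$ between two states whose difference has trace norm at
most $2r\le2$. This proves Eq.~(\ref{reverse}).

Does the principle also reduce the dimension of the Hilbert space that is
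needed, as Ref.~\cite{bm} suggested it might? Such questions are governed by
R\'enyi entropies of order $\alpha<1$ \cite{vc}. We use Arimoto's conditional
form \cite{arimoto},
\begin{equation}
\Delta_j^{(\alpha)}=\frac\alpha{1-\alpha}\,
\ln\sum_xp_x\big(\Tr\tau_x^\alpha\big)^{1/\alpha}\,,
\end{equation}
which tends to $\Delta_j$ as $\alpha\to1$. For $N=1$ it is the R\'enyi entropy
of the bulk given the boundary. We show that {\it for $b=0$ and
$1/2\le\alpha<1$,}
\begin{equation}
\label{renyi}
\Delta_j^{(\alpha)}\le\frac{8\alpha}{1-\alpha}\,R\,t\,,\qquad
R=d^{1-\alpha}g^{2\alpha}\gamma^{1-2\alpha}\,.
\end{equation}
{\it Moreover, for $b=0$ and $0<\zeta<1$ there are subspaces
${\cal A}_{\bf x}$ such that, after the reading $\bf x$, the bulk is found in
${\cal A}_{\bf x}$ with overall probability at least $1-\zeta$, and}
\begin{equation}
\label{dim}
\ln\dim{\cal A}_{\bf x}\le NL\Big(\frac{22g^2t}\gamma+\ln\frac1\zeta\Big)\,.
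\end{equation}

The proof makes the coupling complex. Let $\Psi(w)$ be the vector obtained at
time $t$ when $H$ is replaced by $PH+wV$. It is entire in $w$, and
$\Psi(1)=\Psi$. Expand $\Psi=\sum_x\Psi_x\otimes|x\rangle$, regard each $\Psi_x$
as a matrix with one index in $\rm C$ and one in ${\rm E}_j$, and define the
norms $\tn{\Psi}_q^2=\sum_x\|\Psi_x\|_q^2$. With $\theta=(1-\alpha)/\alpha$ we
have $\theta\Delta_j^{(\alpha)}=\ln\tn{\Psi}_{2\alpha}^2$.

For $q=1$ we use a conditional version of the estimate of Ref.~\cite{kim}.
Initially each $\Psi_x$ has rank at most one, so $\tn{\Psi}_1=1$. The kicks and
the evolution under $PH$ multiply each $\Psi_x$ by unitaries, and so preserve
the norm. If $\Phi$ has a single nonzero component $\Phi_x=|a\rangle\langle e|$,
with $a$ and $e$ unit vectors, then
$\tn{V\Phi}_1^2=\sum_y\|\Pi_yV|a,x\rangle\|^2\le g^2$. By the singular value
decomposition, any $\Phi$ then obeys
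$\tn{V\Phi}_1\le g\sum_x\|\Phi_x\|_1\le g\sqrt d\,\tn{\Phi}_1$. Gronwall's
inequality gives
\begin{equation}
\label{q1}
\tn{\Psi(w)}_1^2\le\exp\big(2\sqrt d\,|w|g\,t\big)\,.
\end{equation}
For $q=2$, the squared norm is the trace $\nu$ of the unnormalised state
$\omega\ge0$, which between kicks obeys
$\dot\omega=-i[PH,\omega]-i(wV\omega-\bar w\,\omega V)$. Thus
$|\dot\nu|=2|{\rm Im}\,w\,\Tr VQ|\le2|w|g\epsilon$. The source in the equation
for $Q$ now has trace norm at most $4|w|g\nu$. The argument leading to
Eq.~(\ref{duh}) gives $\epsilon(s)\le(4|w|g/\gamma)\max_{u\le s}\nu(u)$, and
Gronwall's inequality gives
\begin{equation}
\label{q2}
\tn{\Psi(w)}_2^2\le\exp\big(8|w|^2g^2t/\gamma\big)\,.
\end{equation}

These norms form a complex interpolation scale \cite{interp}. That is, if
$\Phi(z)$ is analytic and bounded for $0\le{\rm Re}\,z\le1$, and
$1/q=(1-\theta)/2+\theta$ with $0\le\theta\le1$, then
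\begin{equation}
\tn{\Phi(\theta)}_q\le\sup_{s\in\mathbb R}\tn{\Phi(is)}_2^{1-\theta}\
\sup_{s\in\mathbb R}\tn{\Phi(1+is)}_1^{\theta}\,.
\end{equation}
Our value of $\theta$ corresponds to $q=2\alpha$. Take $\Phi(z)=\Psi(w(z))$,
where $g\,w(z)=(\gamma R)^{(1-z)/2}(R/\sqrt d)^{z}$. The definition of $R$ makes
$w(\theta)=1$. By Eqs.~(\ref{q1}) and (\ref{q2}),
$\ln\tn{\Psi}_{2\alpha}^2\le8(1-\theta)Rt+2\theta Rt\le8Rt$, which is
Eq.~(\ref{renyi}).

To obtain Eq.~(\ref{dim}), take $\alpha=1-1/L$. This is allowed because
$L>\ln8>2$, and it gives $8R=8eg^2/\gamma<22g^2/\gamma$. Read all the pointers,
and then measure each ${\rm E}_j$ in an eigenbasis of $\rho_{{\rm E}_j}^{x_j}$.
Let $\lambda_j$ be the eigenvalue obtained, and let
$K=-N^{-1}\sum_j\ln\lambda_j$. Jensen's inequality and Eq.~(\ref{renyi}) give
$\langle\lambda_j^{\alpha-1}\rangle=\sum_xp_x\Tr\tau_x^\alpha\le e^{8Rt}$. By
convexity of the exponential, $\langle e^{K/L}\rangle\le e^{8Rt}$. So by
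Markov's inequality $K$ exceeds $K_0=L[8Rt+\ln(1/\zeta)]$ with probability at
most $\zeta$. For a given $\bf x$, the products $\prod_j\lambda_j$ sum to one
over all outcomes, so at most $e^{NK_0}$ outcomes have $K\le K_0$. Each of them
leaves $\rm A$ in a pure state, and we take ${\cal A}_{\bf x}$ to be the span of
these states.

We now give an example which shows that these rates cannot be improved. Let the
decoherence be uniform. Let $M(t)$ be the supremum of
$[S(\rho_{\rm AB})-S(\rho_{\rm B})]/N$ over all finite bulks, all time
independent Hamiltonians obeying Eq.~(\ref{g}), and all the initial states
allowed above. Put
\begin{equation}
t_*=\frac{\gamma}{2g^2\ln(d\gamma^2/g^2)}\,.
\end{equation}
We claim that {\it for all $N$, $d$ and $c>0$,}
\begin{equation}
\label{sharp}
\lim_{g/\gamma\to0}M(c\,t_*)=c\,.
\end{equation}
{\it Moreover, the upper and lower limits of $t_*M(t)/t$ as $t\to\infty$ both
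tend to $1$ as $g/\gamma\to0$, uniformly in $N$ and $d$.} The upper bounds
follow from Eq.~(\ref{main}). For the lower bounds it is enough to take $N=1$,
since we can use $N$ independent copies. We first allow $H$ to depend on time.

Let the bulk consist of $n$ cells with $d$ levels each, and start the pointer
and all the cells in $|0\rangle$. Fix $m\ge2$ with $4mg^2\le\gamma^2$. The
evolution has $n=\lfloor\gamma t/(m+\ln m)\rfloor$ rounds, after which $H=0$. In
round $k$ we apply
\begin{equation}
H=\frac g{\sqrt{d-1}}\sum_{a=1}^{d-1}
\Big(|a\rangle\langle0|_k\otimes T^a+|0\rangle\langle a|_k\otimes T^{-a}\Big)\,,
\qquad T|x\rangle=|x+1\ {\rm mod}\ d\rangle\,,
\end{equation}
for a time $m/\gamma$. We then pause, with $H=0$, for a time $(\ln m)/\gamma$.
During the round, the difference $x-a$ (mod $d$) between the pointer and the
level of cell $k$ is conserved. In each sector of fixed $x-a$, the Hamiltonian
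is $g(|v\rangle\langle0|+|0\rangle\langle v|)$ with
$|v\rangle=\sum_{a\ne0}|a\rangle/\sqrt{d-1}$, and the decoherence acts uniformly
in the basis $|a\rangle$. In particular $\|H\|=g$. Also $PH=0$, so
Eq.~(\ref{g}) holds.

Let $\chi$ be the normalised state within a sector, and let $p=1-\chi_{00}$. The
master equation gives $\dot p=-2g\,{\rm Im}\,\chi_{v0}$ and
$\dot\chi_{v0}=-ig(\chi_{00}-\chi_{vv})-\gamma\chi_{v0}$. Hence
\begin{equation}
\ddot p+\gamma\dot p=2g^2(\chi_{00}-\chi_{vv})\,,\qquad
1-2p\le\chi_{00}-\chi_{vv}\le1\,,
\end{equation}
with $p=\dot p=0$ at the start of the round. We integrate the upper bound first,
and then use it in the lower bound. At the end of the round this gives
\begin{equation}
\label{p}
\frac{2g^2}{\gamma^2}\,(m-1)\Big(1-\frac{4mg^2}{\gamma^2}\Big)
\le p\le\frac{2mg^2}{\gamma^2}\,.
\end{equation}
By symmetry, the level of the cell has the distribution $\mu_0=1-p$, and
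$\mu_a=p/(d-1)$ for $a\ne0$.

Let $S_\alpha(\rho)=(1-\alpha)^{-1}\ln\Tr\rho^\alpha$, with $S_1=S$. For
$0<\alpha\le1$ this entropy is concave and additive, and it does not decrease
under unital evolutions such as Eq.~(\ref{master}). A pause acts as $P$ with
probability $1-1/m$, and as the identity otherwise. Condition on these
independent alternatives, and call a round good if both its own pause and the
preceding one (if there is one) act as $P$. A good round starts from a state
$\sum_x\kappa_x\otimes|0\rangle\langle0|_k\otimes\Pi_x$, where $\kappa_x$ acts
on the other cells. It ends in
$\sum_{x,a}\mu_a\,\kappa_x\otimes|a\rangle\langle a|_k\otimes\Pi_{x+a}$, and so
adds exactly $S_\alpha(\mu)$ to the entropy. No round lowers the entropy.
Averaging over the alternatives and using concavity, we get
\begin{equation}
\label{lower}
S_\alpha(\rho_{\rm AB})\ge n\,(1-1/m)^2\,S_\alpha(\mu)\,.
\end{equation}

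For $\alpha=1$ choose $m=\ln(\gamma/g)$, so that $L\ge2m$. By Eq.~(\ref{p}),
$S(\mu)\ge p\ln[(d-1)/p]\ge p\,[L-\ln(4m)]$. Therefore
\begin{equation}
\label{rate}
S(\rho_{\rm AB})\ge\frac t{t_*}
\Big[1-O\Big(\frac{\ln m}m\Big)-O\Big(\frac m{\gamma t}\Big)\Big]\,,
\end{equation}
with absolute constants. Since $S(\rho_{\rm B})\le\ln d$, this gives the claimed
rate as $t\to\infty$. At $t=c\,t_*$ with $d$ fixed, the right side of
Eq.~(\ref{rate}) tends to $c$. Also, the pointer always equals the sum of the
levels of the cells (mod $d$). It thus differs from $0$ with probability at most
$np\le2g^2t/\gamma=c/L$, so $S(\rho_{\rm B})\to0$. This is the lower bound in
Eq.~(\ref{sharp}).

For fixed $1/2\le\alpha<1$ and fixed $d$, choose $m=2$ instead. Then
$S_\alpha(\mu)\sim(d-1)^{1-\alpha}p^\alpha/(1-\alpha)$ as $g/\gamma\to0$.
H\"older's inequality gives
$\Delta_1^{(\alpha)}\ge S_\alpha(P\rho)-\ln d\ge S_\alpha(\rho)-\ln d$. By
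Eqs.~(\ref{p}) and (\ref{lower}), $\Delta_1^{(\alpha)}\ge Rt/[11(1-\alpha)]$ for
small $g/\gamma$ and large $t$. So Eq.~(\ref{renyi}) is optimal up to a
universal factor. In particular, decoherence slows the growth for every
$\alpha>1/2$, and fails to do so at $\alpha=1/2$.

It remains to remove the time dependence, which we do by the usual device of
putting a clock in the bulk \cite{howland}. Add $J$ spins, initially up, with
$H_{\rm cl}=\frac{\pi}{2t}\sum_{i=1}^J\sigma^y_i$. Let $\hat F$ be the fraction
of down spins, and let $\hat s=(2t/\pi)\arcsin\hat F^{1/2}$. The time
independent Hamiltonian $H_{\rm cl}+H(\hat s)$ still obeys Eq.~(\ref{g}). Let
$\phi(s)$ be the pure state of the freely running clock at a time $s\le t$. By
Duhamel's formula, the true state at time $t$ differs from
$\rho(t)\otimes\phi(t)$ in trace norm by at most
\begin{equation}
4\max_s\|H(s)\|\int_0^t
\Big({\rm Prob}_{\phi(s)}\big[H(\hat s)\ne H(s)\big]\Big)^{1/2}ds\,.
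\end{equation}
By the law of large numbers, $\hat s\to s$ in probability as $J\to\infty$. Since
$H$ is piecewise constant, the integral tends to zero. So $\rho_{\rm B}$
converges, and the leading eigenvalues of the state converge to those of
$\rho(t)$. The remaining eigenvalues can only add to $S_\alpha$. Hence
Eq.~(\ref{lower}) holds with an arbitrarily small error, which completes the
proof.

The example also explains the logarithm. The pointer jumps at the Zeno rate
$2g^2/\gamma$. The bulk records where it jumps to, and also when, with a
resolution close to $1/\gamma$. Each jump therefore carries an entropy close to
$L$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{CONCLUSION}

We have shown that a decohering boundary accounts for the entropy of the whole
system, up to an error that is proportional to the number of boundary sites and
independent of the bulk. To leading order, the error per site grows at most as
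$t/t_*$, and there are bulks for which it grows that fast. Stability of the
pointer states is not enough to guarantee the principle. In our example it fails
at times of order $t_*$, when only a fraction $O(1/L)$ of the pointers have
moved.

For the difference between the two entropies to be small per site, the following
conditions suffice:

$(1)$ Each boundary site is dephased by its own environment, which has no
memory.

$(2)$ The terms that move a pointer are weak compared with the decoherence, in
the sense that $gL\ll\gamma$. The boundary need not be macroscopic, and it need
not couple to the bulk and to the environment through the same operator.

$(3)$ The time lies in the window $1/\gamma\ll t\ll t_*$.

Finally, we note the limits of these results. The constant in $t_*$ has been
shown to be optimal for uniform decoherence, which covers every boundary of
qubits once the imaginary part of $\Gamma_{01}$ is absorbed into $H$. For other
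$\Gamma_{xy}$ we have proved only the upper bounds. Equations (\ref{sum}) and
(\ref{flux}) do not rely on the absence of memory. An extension to independent
environments with memory would therefore need only a replacement for
Eq.~(\ref{duh}), which we leave open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
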